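\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
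\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}

\title{Weak Whitehead groups, semifirs, and locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linnell and L\"uck identified $K_1^w(\IZ G)$ with the abelianized unit group of the skew field $\cald(G;\IQ)$ for torsionfree groups in Linnell's class $\calc$. We extend this to all extensions of such groups by locally indicable groups which are built from actions on acyclic $2$-complexes and on finite-dimensional CAT(0) cube complexes. This includes every locally indicable group of cohomological dimension at most two. It also includes finitely generated linear groups which cannot be obtained from amenable groups by extensions, directed unions, and graphs of groups.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

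The universal $L^2$-torsion of Friedl and L\"uck~\cite{FL} lies in the weak Whitehead group $\Wh^w(G)=K_1^w(\IZ G)/\{\pm g\mid g\in G\}$. The abelian group $K_1^w(\IZ G)$ has a generator for each square matrix over $\IZ G$ which acts on $L^2(G)^n$ injectively and with dense image. Its relations express multiplicativity for products and for block triangular matrices.

For a subfield $F\subseteq\IC$, write $\cald(G;F)$ for the division closure of $FG$ in the algebra $\calu(G)$ of affiliated operators. Computations in $K_1^w(\IZ G)$ are usually made after mapping to $K_1(\cald(G;\IQ))$, and one wants to know that nothing is lost in this way. Linnell and L\"uck~\cite[Theorem~0.1]{LL} proved this for the torsionfree members of the class $\calc$, which is generated from free groups by directed unions and extensions with elementary amenable quotients. They did so by establishing \emph{property (UL)} with respect to $F$: the universal localization of $FG$ at the matrices which are invertible over $\calu(G)$ embeds into $\calu(G)$.

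A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\IZ$.

\begin{definition}[The class $\cale$]\label{def:E}
Let $\cale$ be the smallest class of locally indicable groups with the following properties.
\begin{enumerate}[(E1)]
\item It contains every locally indicable group $Q$ which is amenable or satisfies $\cd_{\IQ}(Q)\le 2$.
\item It is closed under subgroups, directed unions, and extensions.
\item It contains every locally indicable group $Q$ for which there is a $\IQ$-acyclic $Q$-$CW$-complex of dimension at most two with isotropy groups in $\cale$.
\item It contains every locally indicable group which acts on a finite-dimensional CAT(0) cube complex with cube stabilizers in $\cale$.
\end{enumerate}
\end{definition}

The actions need not be proper or cocompact. Our main result is

\begin{theorem}[$K_1^w(\IZ G)$ for extensions by groups in $\cale$]\label{the:main}
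Let $1\to N\to G\to Q\to 1$ be an extension with $Q\in\cale$. Suppose that $N$ is a torsionfree group in $\calc$ or, more generally, any torsionfree group which satisfies the Atiyah Conjecture over $\IC$ and has property (UL) with respect to $\IQ$.
\begin{enumerate}
\item The ring $\cald(G;\IQ)$ is a skew field, and change of rings and the Dieudonn\'e determinant give isomorphisms
\[
K_1^w(\IZ G)\xrightarrow{\cong}K_1(\cald(G;\IQ))\xrightarrow{\cong}
\cald(G;\IQ)^{\times}/[\cald(G;\IQ)^{\times},\cald(G;\IQ)^{\times}].
\]
\item Let $\widehat G$ be a group, possibly with torsion, in which $G$ is normal of finite index. Then $\cald(\widehat G;\IQ)$ is semisimple and $K_1^w(\IZ\widehat G)\to K_1(\cald(\widehat G;\IQ))$ is bijective.
\end{enumerate}
\end{theorem}

That $\cald(G;\IQ)$ is a skew field is due to Linnell~\cite{Linnell} and to Jaikin-Zapirain and L\'opez-\'Alvarez~\cite{JLA}. The new assertion is the one about $K_1^w$. For $Q=\{1\}$ one recovers the theorem of Linnell and L\"uck. For $N=\{1\}$ one obtains it for the following groups:
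\begin{itemize}
\item all locally indicable groups of cohomological dimension at most two;
\item all locally indicable Poincar\'e duality groups of dimension three, since the kernel of an epimorphism onto $\IZ$ has dimension at most two~\cite{Strebel};
\item all locally indicable groups acting freely on a finite-dimensional CAT(0) cube complex;
\item all subgroups of the kernel of $SL_3(\IQ[z])\to SL_3(\IQ)$, $z\mapsto0$.
\end{itemize}

The proof in~\cite{LL} also covers the torsionfree groups which satisfy the Atiyah Conjecture and are built from free and amenable groups by extensions and directed unions, see~\cite[Theorem~2.14]{LL}. Localization theorems for graphs of groups were proved by S\'anchez-Peralta~\cite{SP}, and the recent preprint~\cite{GoG} deals with arbitrary edge groups. Finer results for (virtually) free-by-cyclic groups are in~\cite{HLA,JKS}. All constructions of groups with property (UL) that we know of proceed by extensions, unions, and actions on trees, starting from amenable groups. Theorem~\ref{the:example} shows that the last item above contains finitely generated groups which these operations do not reach.

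The proof runs as follows. The universal localization $L$ of $FG$ is a local ring with residue skew field $D=\cald(G;F)$. We show that a certain second homology group vanishes for the pair of $L$-modules $(D,D)$. In the top degree of a resolution, such a vanishing spreads from the residue skew field to all modules. So in dimension two $L$ is a semifir and embeds into a skew field. An induction of Hughes type then forces $L=D$.

One would like to have the theorem for all torsionfree groups satisfying the Atiyah Conjecture, or at least for all locally indicable groups. We neither prove nor disprove this. Subsection~\ref{subsec:open} isolates what is missing.

\section{Universal localization and local rings}

\subsection{Review of universal localization}

Let $\Sigma$ be a set of square matrices over a ring $R$, and let $R\to R_\Sigma$ be the universal homomorphism inverting them, see~\cite[Chapter~4]{Schofield}. It is an epimorphism of rings, and the $R_\Sigma$-modules are the $R$-modules on which the members of $\Sigma$ act bijectively. For a right $R_\Sigma$-module $V'$ and a left $R_\Sigma$-module $V$ we have
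\begin{equation}\label{eq:Tor}
V'\otimes_RV=V'\otimes_{R_\Sigma}V,\qquad \Tor_1^R(R_\Sigma,V)=0.
\end{equation}
The first equation holds for every epimorphism. For the second, the Five Lemma shows that $R_\Sigma$-modules are closed under extensions of $R$-modules. Hence the group $\Ext^1_R(R_\Sigma,\Hom_{\IZ}(V,\IQ/\IZ))$, which is the character group of $\Tor_1^R(R_\Sigma,V)$, vanishes.

We use two theorems of Cohn.
\begin{itemize}
\item If $D$ is generated as a skew field by the subring $R$, and $\Sigma$ consists of all square matrices over $R$ which are invertible over $D$, then $R_\Sigma$ is local with residue skew field $D$, see~\cite[Section~7.2]{Cohn}.
\item Every \emph{semifir}, i.e., every ring whose finitely generated right ideals are free of unique rank, embeds into a skew field, see~\cite[Corollary~7.5.11]{Cohn}.
\end{itemize}

\subsection{Three facts about local rings}

\begin{lemma}\label{lem:local}
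Let $S$ be a local ring with maximal ideal $\fm$ and put $D=S/\fm$.
\begin{enumerate}
\item\label{lem:local:pure} Let $f$ be a homomorphism between projective right $S$-modules. If $f\otimes_SD$ is injective, then $f\otimes_SV$ is injective for every left $S$-module $V$. The same holds with left and right interchanged.
\item\label{lem:local:semifir} If all right ideals of $S$ are flat, then $S$ embeds into a skew field.
\item\label{lem:local:sum} Suppose that $S$ embeds into a skew field or that $\fm^2=0$. Let $u$ be a row, $v$ a column, and $C$ a square matrix over $S$ with $1-C$ invertible. If $uC^jv=0$ for all $j\ge0$, then $u(1-C)^{-1}v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lem:local:pure} Both modules are free by Kaplansky's theorem~\cite{Kaplansky}. It suffices to treat the restriction of $f$ to the span of finitely many basis elements. This restriction is given by a finite matrix. The matrix has a left inverse modulo $\fm$, and hence over $S$.
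\\[1mm]
\eqref{lem:local:semifir} Write a finitely generated right ideal as $S^n/Z$ with $n$ minimal, so that the elements of $Z$ have entries in $\fm$. Let $J$ be the left ideal generated by the entries of some $z\in Z$. Flatness gives $z\in Z\cap S^nJ=ZJ$. Hence $J=\fm J$, and $J=0$ by Nakayama's Lemma. So $Z=0$. Ranks of free modules are unique since $S$ maps to $D$. Thus $S$ is a semifir.
\\[1mm]
\eqref{lem:local:sum} Over a skew field the columns $C^jv$ span a finite-dimensional right vector space, which $1-C$ maps injectively into itself. So this space contains $(1-C)^{-1}v$, which settles the first case.

If $\fm^2=0$, apply this observation and its analogue for rows over $D$. We get $w\in\sum_jC^jvS$ and $w'\in\sum_jSuC^j$ such that $(1-C)^{-1}v-w$ and $u(1-C)^{-1}-w'$ have entries in $\fm$. Therefore
\begin{align*}
0&=\bigl(u(1-C)^{-1}-w'\bigr)(1-C)\bigl((1-C)^{-1}v-w\bigr)\\
&=u(1-C)^{-1}v-uw-w'v+w'(1-C)w.
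\end{align*}
The last three summands vanish by assumption.
\end{proof}

\subsection{Hughes induction in local rings}

The induction below is that of Hughes~\cite{Hughes}, as organized by Dicks, Herbera, and S\'anchez~\cite{DHS}. For subrings of skew fields it yields the maximality theorem~\cite[Theorem~8.1]{JLA}. We also need it for rings with nilpotent elements, so we give a complete proof.

\begin{theorem}[Vanishing criterion]\label{the:Hughes}
Let $S$ be a local ring with maximal ideal $\fm$, and let $I$ be an ideal with $\fm^2\subseteq I\subseteq\fm$. Let $\Gamma\subseteq S^\times$ be a subgroup containing $-1$, and let $\pi\colon\Gamma\to Q$ be an epimorphism onto a locally indicable group. For a subgroup $H\subseteq Q$, let $S_H$ be the smallest division closed subring of $S$ containing $\pi^{-1}(H)$. Assume $S_Q=S$ and $S_{\{1\}}\cap I=0$.

Assume further that for all $K\lhd H\subseteq Q$ with $H/K\cong\IZ$ there is a lift $t\in\pi^{-1}(H)$ of a generator of $H/K$ with the following properties, for every square matrix $C$ with entries in $S_Kt$ and every row $u$ and column $v$ over $S_K$:
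\begin{enumerate}[\upshape(a)]
\item $1-C$ is invertible over $S$;
\item if $u(1-C)^{-1}v\in I$, then $uC^jv\in I$ for all $j\ge0$;
\item if $uC^jv=0$ for all $j\ge0$, then $u(1-C)^{-1}v=0$.
\end{enumerate}

Then $I=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Evaluation of rational series.}
Fix $H$, $K$, and $t$ as in the statement. Put $A=S_K$, let $\tau$ be the automorphism of $A$ given by conjugation with $t$, and form the skew Laurent series ring $A((t;\tau))$. Let $\calp_0$ be the set of all series $u(1-C)^{-1}v=\sum_{j\ge0}uC^jv$ with $u,C,v$ as above. Define $\ev\colon\calp_0\to S$ by computing $u(1-C)^{-1}v$ in $S$.

Sums and differences are represented by block sums, so $\ev$ is well-defined by (a) and (c), and it is additive. The usual formula for recognizable series
\[
u(1-C)^{-1}v\cdot u'(1-C')^{-1}v'
=\begin{pmatrix}u&0\end{pmatrix}
\left(1-\begin{pmatrix}C&vu'C'\\0&C'\end{pmatrix}\right)^{-1}
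\begin{pmatrix}vu'v'\\v'\end{pmatrix}
\]
is valid in both rings. So $\calp_0$ is a ring containing $A$ and $t$, and $\ev$ is a ring homomorphism fixing $A$ and $t$. Since $t\calp_0t^{-1}=\calp_0$, it extends to the ring $\calp=\bigcup_{k\ge0}t^{-k}\calp_0$. By (b),
\begin{equation}\label{eq:coefficients}
\text{if $f\in\calp$ and $\ev(f)\in I$, then all coefficients of $f$ lie in $I$.}
\end{equation}
If $f=u(1-C)^{-1}v$ has constant term $uv=0$, then
\[
f=uC(1-C)^{-1}v\in t\calp_0,\qquad (1-f)^{-1}=1+u(1-C-vuC)^{-1}v\in\calp_0.
\]
Hence $\calp\cap A[[t;\tau]]=\calp_0$, and a series in $\calp$ whose lowest coefficient is a unit of $A$ is invertible in $\calp$.

\smallskip
\emph{Step 2: Complexity.}
We define terms and expressions, together with their evident values in $S$, by simultaneous recursion.
\begin{itemize}
\item A \emph{term} is a formal product $T=b_1^{-1}\cdots b_r^{-1}g$, where $r\ge0$, $g\in\Gamma$, and each $b_i$ is a normalized expression whose value is a unit. We call $g$ the \emph{last letter} of $T$.
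\item An \emph{expression} is a finite formal sum of terms. It is \emph{normalized} if one of its terms has last letter $1$.
\end{itemize}
The \emph{letters} of an expression are the elements of $\Gamma$ occurring in it at any depth.

Let $\oplus$ and $\otimes$ be the natural sum and product of ordinals. They are commutative, distributive, and strictly monotone, the product for non-zero factors. The ordinals below $\omega^\alpha$ are closed under $\oplus$, and those below $\omega^{\omega^\alpha}$ are closed under both operations. Put
\[
\delta(b)=\omega^{\omega^{c(b)}},\qquad
c(T)=\delta(b_1)\otimes\dots\otimes\delta(b_r),\qquad
c\Bigl(\sum_iT_i\Bigr)=\bigoplus_ic(T_i).
\]
The ordinal $c(T)$ is a power of $\omega$, equal to $1$ if $r=0$.

Conjugating all letters by an element of $\Gamma$ conjugates the value and preserves both $c$ and normalization. So we can multiply two terms by moving the last letter of the first one to the right, and $c$ is multiplicative. A non-empty expression can be written as $bg$ with $b$ normalized and of the same complexity. If its value is a unit, the inverse is the value of the term $(g^{-1}bg)^{-1}g^{-1}$. Hence the values of expressions form a division closed subring containing $\Gamma$, which must be $S$.

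For $x\in S$ let $c(x)$ be the least complexity of an expression with value $x$. Then $c(0)=0$, $c(gx)=c(xg)=c(x)$ for $g\in\Gamma$, and
\[
c(x+y)\le c(x)\oplus c(y),\qquad c(xy)\le c(x)\otimes c(y),\qquad c(x^{-1})\le\omega^{\omega^{c(x)}},
\]
the last inequality for units $x$.

\smallskip
\emph{Step 3: The induction.}
Suppose $I\ne0$, and choose $0\ne x\in I$ with $c(x)$ minimal. After multiplying by an element of $\Gamma$, we can assume that $x$ is the value of a normalized expression $a$ with $c(a)=c(x)$. Let $H\subseteq Q$ be generated by the images of the letters of $a$. It is non-trivial because $S_{\{1\}}\cap I=0$. Choose $K\lhd H$ with $H/K\cong\IZ$, and use the notation of Step~1.

Call an expression \emph{constant} if all its letters lie in $\pi^{-1}(K)$. The expression $a$ is not constant. We prove the following claim by induction on the nesting depth.

\smallskip
\emph{Let $b$ be a non-constant normalized expression with letters in $\pi^{-1}(H)$ and $c(b)\le c(a)$. Then its value is $\ev(f)$ for a series $f\in\calp$ all of whose coefficients have complexity less than $c(b)$.}

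\smallskip
Consider an expression $b'$ which is inverted in a term of $b$. We have $c(b')\le\delta(b')\le c(a)$. If $b'$ is constant, the inverse of its value lies in $A$ and has complexity at most $\delta(b')$.

If $b'$ is not constant, let $f'$ be the series given by the induction hypothesis. Its coefficients lie in the $\tau$-invariant subring
\[
A'=\{y\in A\mid c(y)<\delta(b')\}.
\]
The minimality of $c(x)$ gives $A'\cap I=0$. So the ideal $\fn=A'\cap\fm$ of $A'$ has square zero. Since $\ev(f')$ is a unit, $(f')^2\ne0$, and some coefficient of $f'$ is not in $\fn$. Write $f'=p+q$, where $p$ is a Laurent polynomial over $\fn$ and the lowest coefficient $y$ of $q\in\calp$ is not in $\fm$. From $c(y)<c(b')$ we get $y^{-1}\in A'$. Hence $q^{-1}$ and
\[
(f')^{-1}=q^{-1}-q^{-1}pq^{-1}
\]
belong to $\calp\cap A'((t;\tau))$. Thus all coefficients of $(f')^{-1}$ have complexity less than $\delta(b')$.

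For each term $T$ of $b$, multiply these inverses and the last letter, which is a monomial. This gives $f_T\in\calp$ evaluating to the value of $T$. There are two cases.
\begin{itemize}
\item If $T$ inverts a non-constant expression, each coefficient of $f_T$ is a finite sum of elements of complexity less than $c(T)$. So it has complexity less than $c(T)$ itself.
\item Otherwise $f_T$ is a monomial whose degree is that of the last letter and whose coefficient has complexity at most $c(T)$.
\end{itemize}
Put $f=\sum_Tf_T$. If the first case occurs for some $T$, the claim follows. If it does not, then one last letter is $1$ and another has non-zero degree. In each degree one of these two terms contributes zero, and the claim follows again.

Apply the claim to $a$. By~\eqref{eq:coefficients} the coefficients of $f$ lie in $I$, so they vanish by minimality. Then $x=\ev(f)=0$, a contradiction.
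\end{proof}

\section{Extensions with property (UL)}

We fix a subfield $F\subseteq\IC$, and property (UL) is meant with respect to $F$.

\subsection{Review of the Atiyah Conjecture and of property (UL)}

A torsionfree group $G$ satisfies the \emph{Atiyah Conjecture over $\IC$} if every matrix over $\IC G$ has integral von Neumann rank. In that case $\cald(H;F)$ is a skew field for every subgroup $H$, see~\cite[Theorem~2.3]{LL}. Property (UL) then says that $FG_\Sigma\to\cald(G;F)$ is bijective, where $\Sigma$ is the set of square matrices over $FG$ which are invertible over $\cald(G;F)$.

\begin{theorem}[Known inheritance properties]\label{the:known}\
\begin{enumerate}
\item\label{the:known:C} Torsionfree groups in $\calc$ satisfy the Atiyah Conjecture over $\IC$ and have property (UL).
\item\label{the:known:Atiyah} If $N\lhd G$ is torsionfree and satisfies the Atiyah Conjecture over $\IC$, and $G/N$ is locally indicable, then $G$ satisfies the Atiyah Conjecture over $\IC$.
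\item\label{the:known:union} Property (UL) passes to directed unions.
\item\label{the:known:amenable} If $\cald(G;F)$ is a skew field, $N\lhd G$ has property (UL), and $G/N$ is amenable, then $G$ has property (UL).
\item\label{the:known:finite} If $G\lhd\widehat G$ has finite index, $\cald(G;F)$ is a skew field, and $G$ has property (UL), then $\cald(\widehat G;F)$ is semisimple and is the universal localization of $F\widehat G$ at the matrices invertible over $\calu(\widehat G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For~\eqref{the:known:C} see~\cite{Linnell} and~\cite[Theorem~2.14]{LL}, and for~\eqref{the:known:Atiyah} see~\cite[Section~6]{JLA}. The remaining assertions are Lemmas~2.6, 2.13, and~2.9 of~\cite{LL}.
\end{proof}

In the next two subsections we fix an extension
\[
1\to N\to G\xrightarrow{\pi}Q\to1,
\]
where $Q$ is locally indicable and $N$ is torsionfree and satisfies the Atiyah Conjecture over $\IC$. For a subgroup $H\subseteq Q$ put $G_H=\pi^{-1}(H)$ and $D_H=\cald(G_H;F)$. These rings are skew fields. We abbreviate $D=D_Q$ and $E=D_{\{1\}}$.

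If $g$ runs through representatives of $G/G_H$, then
\begin{equation}\label{eq:direct}
\text{the sum $\textstyle\sum_g gD_H\subseteq D$ is direct.}
\end{equation}
Indeed, finitely many elements of $\calu(G_H)$ have a common right denominator in the von Neumann algebra $\caln(G_H)$, and the spaces $g\caln(G_H)$ have disjoint supports.

Let $K\lhd H$, and suppose that $t\in G_H$ maps to a generator of $H/K\cong\IZ$. By~\eqref{eq:direct}, $D_K$ and $t^{\pm1}$ generate a skew Laurent polynomial ring, whose Ore field of fractions is $D_H$. Hence there is an embedding
\begin{equation}\label{eq:series}
D_H\subseteq D_K((t;\tau))
\end{equation}
fixing $D_K$ and $t$. In particular $1-C$ is invertible over $D_H$ for every square matrix $C$ with entries in $D_Kt$.

\subsection{A flat module over the quotient group}

Since $FN\to E$ is an epimorphism of rings, $D\otimes_ED=D\otimes_{FN}D$. The formula
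\begin{equation}\label{eq:action}
\pi(g)\cdot(v'\otimes v)=v'g^{-1}\otimes gv
\end{equation}
makes this a left $\IQ Q$-module. The action commutes with the outer $D$-bimodule structure. Diagonal actions of this kind were used by Jaikin-Zapirain and Linton~\cite{JL} to bound weak dimensions.

\begin{lemma}\label{lem:flat}
The $\IQ Q$-module $D\otimes_ED$ is flat.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\IQ Q$ be a right ideal. We must show that the kernel $I$ of the map of $D$-bimodules
\[
M=\Omega\otimes_{\IQ Q}(D\otimes_ED)\longrightarrow M'=D\otimes_ED
\]
is zero. For $\xi\in\Omega$ put $[\xi]=\xi\otimes1\otimes1$. These elements generate the bimodule $M$ and satisfy
\begin{equation}\label{eq:relations}
e[\xi]=[\xi]e,\qquad[\xi\pi(g)]=g^{-1}[\xi]g\qquad(e\in E,\ g\in G).
\end{equation}
Let $S=D\oplus M$ be the split extension with $M^2=0$. It is a local ring with maximal ideal $M$, and $I$ is an ideal. The elements $(1+[\xi])\lambda g$ with $\xi\in\Omega$, $\lambda\in F^\times$, and $g\in G$ form a group $\Gamma$. It maps onto $Q$ by sending such an element to $\pi(g)$. In the notation of Theorem~\ref{the:Hughes} we have
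\[
S_H=D_H\oplus D_H[\Omega]D_H,
\]
and in particular $S_Q=S$. Let $S'=D\oplus M'$ and $S'_H=D_H\oplus M'_H$ be the corresponding rings for the ideal $\IQ Q$. Then $I$ is the kernel of $S\to S'$.

For each subgroup $H$ the canonical surjection
\begin{equation}\label{eq:induced}
\IQ Q\otimes_{\IQ H}(D_H\otimes_ED_H)\longrightarrow M'_H
\end{equation}
is bijective. Namely, the summand belonging to the coset $\pi(g)H$ is mapped injectively into $D\otimes_EgD_H$, and these subspaces are independent by~\eqref{eq:direct}. For $H=\{1\}$ this shows that $\Omega\otimes_{\IQ}E\to M'$ is injective, so $S_{\{1\}}\cap I=0$.

Let $K\lhd H$ and $t\in G_H$ be as in~\eqref{eq:series}. Condition (a) of Theorem~\ref{the:Hughes} holds, even over $S_H$, because it holds over $D_H$. Condition (c) is Lemma~\ref{lem:local}~\eqref{lem:local:sum}.

To check (b), consider the ring $S'_K((t;\tau))$. It contains $D_H$ by~\eqref{eq:series}, and it contains the elements $[\xi]$ for $\xi\in\IQ Q$. The relations~\eqref{eq:relations} hold in it for $g\in G_K$ and for $g=t$, hence for all $g\in G_H$. By~\eqref{eq:induced} there is therefore a $D_H$-bimodule map from $M'_H$ to the square zero ideal $M'_K((t;\tau))$ which fixes every $[\xi]$. We obtain a ring homomorphism
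\[
S'_H\to S'_K((t;\tau))
\]
fixing $S'_K$ and $t$. It sends $u(1-C)^{-1}v$ to $\sum_juC^jv$, whose $j$-th summand is homogeneous of degree $j$. So if $u(1-C)^{-1}v$ becomes zero in $S'$, then so does each $uC^jv$. This is (b), and Theorem~\ref{the:Hughes} gives $I=0$.
\end{proof}

\subsection{Resolutions of length two}

Now suppose in addition that $N$ has property (UL).

\begin{definition}[Admissible modules]
A right $\IQ Q$-module is \emph{admissible} if it has a finite filtration in which each quotient is a direct summand of a module $\bigoplus_i\IQ[H_i\backslash Q]$ such that all the groups $G_{H_i}$ have property (UL).
\end{definition}

Projective modules are admissible by the assumption on $N$.

\begin{theorem}[Property (UL) in relative dimension two]\label{the:two}
Suppose that there is an exact sequence of right $\IQ Q$-modules
\[
0\to P_2\to P_1\to P_0\to\IQ\to0
\]
with $P_0$, $P_1$, and $P_2$ admissible.

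Then $G$ has property (UL).
\end{theorem}

\begin{proof}
Put $L=FG_\Sigma$. It is a local ring with residue skew field $D$, and we must show that its maximal ideal $\fm$ is zero. If $G_H$ has property (UL), then $FG_H\to L$ extends uniquely to $D_H$. In particular $L$ contains $E$.

Let $V'$ be a right and $V$ a left $L$-module. The group $Q$ acts on $V'\otimes_EV=V'\otimes_{FN}V$ by~\eqref{eq:action}. Put
\[
T_n(V',V)=H_n(Q;V'\otimes_EV).
\]
As $E$ is a skew field, there are long exact sequences in both variables. We have
\begin{equation}\label{eq:T}
T_0(V',V)=V'\otimes_LV,\qquad T_1(L,V)=0.
\end{equation}
This follows from~\eqref{eq:Tor}, since $T_0(V',V)=V'\otimes_{FG}V$ and $T_1(L,V)$ is a quotient of $H_1(G;L\otimes_FV)=\Tor_1^{FG}(L,V)$.

\smallskip
\emph{Step 1: Admissible modules give projective $L$-modules.}
For a right $\IQ Q$-module $P$ put $\Phi_P(V',V)=P\otimes_{\IQ Q}(V'\otimes_EV)$. Then
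\[
\Phi_P(V',V)=\Phi_P(V',L)\otimes_LV=V'\otimes_L\Phi_P(L,V).
\]
We claim that for admissible $P$ and all $V'$ and $V$:
\begin{enumerate}[(i)]
\item $\Tor_n^{\IQ Q}(P,V'\otimes_EV)=0$ for $n\ge1$;
\item the $L$-modules $\Phi_P(V',L)$ and $\Phi_P(L,V)$ are projective.
\end{enumerate}
Taken together, these properties pass to direct sums, direct summands, and extensions. So let $P=\IQ[H\backslash Q]$, where $G_H$ has property (UL). Then $V'$ and $V$ are vector spaces over $D_H$. Hence the $\IQ H$-module $V'\otimes_EV$ is a sum of copies of $D_H\otimes_ED_H$, which is flat by Lemma~\ref{lem:flat} applied to $G_H$. Shapiro's Lemma gives (i). The modules in (ii) are $V'\otimes_{D_H}L$ and $L\otimes_{D_H}V$, and these are free.

\smallskip
\emph{Step 2: $T_2$ vanishes.}
By (i) the given resolution computes $T_*$, so
\[
T_2(V',V)=\ker\bigl(\Phi_{P_2}(V',V)\to\Phi_{P_1}(V',V)\bigr).
\]
Lemma~\ref{lem:flat} gives $T_2(D,D)=0$. Apply Lemma~\ref{lem:local}~\eqref{lem:local:pure} to the map of projective right modules $\Phi_{P_2}(D,L)\to\Phi_{P_1}(D,L)$. It shows that $T_2(D,V)=0$ for every $V$. Now fix $V$ and apply the same lemma to the map of projective left modules $\Phi_{P_2}(L,V)\to\Phi_{P_1}(L,V)$. It shows that $T_2(V',V)=0$ for every $V'$.

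\smallskip
\emph{Step 3: $L$ embeds into a skew field.}
For a right ideal $J\subseteq L$ there is an exact sequence
\[
T_2(L/J,V)\to T_1(J,V)\to T_1(L,V).
\]
Its outer terms vanish for all $V$. Hence the functor $T_0(J,-)=J\otimes_L-$ is exact, and Lemma~\ref{lem:local}~\eqref{lem:local:semifir} applies.

\smallskip
\emph{Step 4: $\fm=0$.}
We use Theorem~\ref{the:Hughes} with $S=L$, $I=\fm$, and $\Gamma=F^\times G$. The subring $S_Q$ is local with residue skew field $D$. So the matrices in $\Sigma$ are invertible over it, and $S_Q=L$. The subring $S_{\{1\}}$ is the skew field $E$, which meets $\fm$ trivially. The image of $S_K$ in $D$ lies in $D_K$, so (a) and (b) follow from~\eqref{eq:series}. Condition (c) follows from Step~3 and Lemma~\ref{lem:local}~\eqref{lem:local:sum}. Hence $\fm=0$.
\end{proof}

\subsection{Cube complexes}

A CAT(0) cube complex of any finite dimension yields a resolution of length one. We use an analogue of the Varchenko--Gelfand filtration for hyperplane arrangements. For the basic properties of hyperplanes see~\cite{Sageev}.

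Let a group $Q$ act on a CAT(0) cube complex $X$ of dimension $d<\infty$. The \emph{type} of a $j$-cube is the set $\sigma$ of the $j$ hyperplanes crossing it. Their intersection $X_\sigma$ is a CAT(0) cube complex of dimension at most $d-j$. Its cubes correspond to the cubes of $X$ whose type contains $\sigma$. Let $Q_\sigma$ be the subgroup preserving every half-space bounded by a member of $\sigma$.

\begin{lemma}\label{lem:cube}
The kernel of the augmentation $\IQ[X^0]\to\IQ$ has a finite filtration whose quotients are direct summands of sums of modules $\IQ[Q_\sigma\backslash Q]$ for non-empty types $\sigma$.
\end{lemma}

\begin{proof}
For a cube $c$ let $[c]\in\IQ[X^0]$ be the alternating sum of its vertices, which is defined up to sign. Let $M_j$ be spanned by all $[c]$ with $\dim c\ge j$. Then $M_1$ is the kernel of the augmentation, and $M_{d+1}=0$.

Since $X_\sigma$ is connected, two $j$-cubes of type $\sigma$ are joined by a chain in which consecutive members are opposite faces of a $(j+1)$-cube. So their classes in $M_j/M_{j+1}$ agree up to sign.

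Choose a half-space for each member of $\sigma$, and let $\lambda_\sigma\colon\IQ[X^0]\to\IQ$ sum the coefficients over the intersection of these half-spaces. If $c$ has type $\sigma$, then $\lambda_\sigma([c])=\pm1$. If $c$ is crossed by a hyperplane outside $\sigma$, its vertices cancel in pairs and $\lambda_\sigma([c])=0$.

Hence $M_j/M_{j+1}$ is a direct sum of lines, one for each type of cardinality $j$, and $Q$ permutes these lines. The group $Q_\sigma$ has finite index in the stabilizer of $\sigma$ and acts trivially on the corresponding line. Maschke's Theorem finishes the proof.
\end{proof}

\subsection{The class $\cale$}

\begin{theorem}[Extensions by groups in $\cale$ preserve property (UL)]\label{the:UL}
Let $N\lhd G$ be torsionfree with $G/N\in\cale$. Suppose that $N$ satisfies the Atiyah Conjecture over $\IC$ and has property (UL).

Then $G$ satisfies the Atiyah Conjecture over $\IC$ and has property (UL).
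\end{theorem}

\begin{proof}
The Atiyah Conjecture holds by Theorem~\ref{the:known}~\eqref{the:known:Atiyah}. Let $\calg$ be the class of locally indicable groups $Q$ such that the theorem is true whenever $G/N$ is isomorphic to a subgroup of $Q$. We show that $\calg$ has properties (E1) to (E4). It is closed under subgroups by definition. The hypotheses in (E1) to (E4) therefore pass to subgroups, and in each case it suffices to treat $G/N=Q$.

For (E1) use Theorem~\ref{the:known}~\eqref{the:known:amenable}, or Theorem~\ref{the:two} with a projective resolution. For (E2), directed unions are covered by Theorem~\ref{the:known}~\eqref{the:known:union}, and extensions by applying the statement twice. For (E3), the cellular chain complex is a resolution of $\IQ$ by admissible modules, so Theorem~\ref{the:two} applies.

For (E4) we use induction on the dimension of the cube complex $X$, the case of a point being trivial. For a non-empty type $\sigma$, the group $Q_\sigma$ acts on the lower-dimensional complex $X_\sigma$. Its cube stabilizers are subgroups of cube stabilizers of $X$, so $Q_\sigma\in\calg$. By Lemma~\ref{lem:cube}, both $\IQ[X^0]$ and the kernel of its augmentation are admissible. Now apply Theorem~\ref{the:two} with $P_2=0$.
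\end{proof}

\section{Proof of the main Theorem~\ref{the:main}}

Let $R$ be a ring with $\IZ\subseteq R\subseteq\IC$ and quotient field $F$. For any group $G$, let $\Sigma$ be the set of square matrices over $RG$ which are invertible over $\calu(G)$. These are the matrices which act injectively with dense image on $L^2(G)^n$, and they define $K_1^w(RG)$ as in the introduction.

The map $RG\to RG_\Sigma$ is injective, because $RG$ embeds into $\calu(G)$. In this situation~\cite[Theorem~1.2]{LL} states that change of rings is an isomorphism
\begin{equation}\label{eq:K1}
K_1^w(RG)\xrightarrow{\cong}K_1(RG_\Sigma).
\end{equation}
The non-zero elements of $R$ belong to $\Sigma$. Clearing denominators shows that $RG_\Sigma$ is the localization of $FG$ which occurs in property (UL).

\begin{theorem}[$K_1^w(RG)$ for arbitrary coefficients]\label{the:coefficients}
Let $N$ and $G$ be as in Theorem~\ref{the:UL}, and let $G\lhd\widehat G$ have finite index.

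Then $\cald(G;F)$ is a skew field, $\cald(\widehat G;F)$ is semisimple, and $K_1^w(R\widehat G)\to K_1(\cald(\widehat G;F))$ is bijective.
\end{theorem}

\begin{proof}
Theorem~\ref{the:UL} and Theorem~\ref{the:known}~\eqref{the:known:finite} give the first two assertions and identify $R\widehat G_\Sigma$ with $\cald(\widehat G;F)$. Now use~\eqref{eq:K1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
A torsionfree group in $\calc$ satisfies the more general hypothesis on $N$ by Theorem~\ref{the:known}~\eqref{the:known:C}. Theorem~\ref{the:coefficients} with $R=\IZ$ gives assertion~(2). For $\widehat G=G$ it gives the first isomorphism in assertion~(1). The second isomorphism holds for every skew field, by Dieudonn\'e's theorem.
\end{proof}

Dividing out the trivial units also identifies $\Wh^w(G)$ with $K_1(\cald(G;\IQ))/\{\pm g\mid g\in G\}$.

\section{The scope of the main theorem}

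\subsection{A congruence subgroup}

Let $\caly$ be the smallest class of groups which contains all amenable groups, is closed under extensions and directed unions, and contains the fundamental group of every graph of groups with vertex groups in $\caly$. It contains $\calc$ and the larger class $\mathcal{X}$ of~\cite{LL}.

\begin{theorem}[Groups in $\cale$ outside $\caly$]\label{the:example}
The kernel $\Lambda$ of $SL_3(\IQ[z])\to SL_3(\IQ)$, $z\mapsto0$, belongs to $\cale$. It has finitely generated subgroups which do not belong to $\caly$.
\end{theorem}

\begin{proof}
Let $H\subseteq\Lambda$ be a non-trivial subgroup, and let $n$ be maximal with $H\equiv1\bmod z^n$. The coefficient of $z^n$ is a non-zero homomorphism from $H$ to the additive group $M_3(\IQ)$. So $\Lambda$ is locally indicable.

The group $\Lambda$ acts without inversions on the Bruhat--Tits building for the valuation $-\deg$, which is a contractible $2$-complex. By~\cite{Soule}, every vertex stabilizer in $SL_3(\IQ[z])$ is conjugate to a group $\{(g_{ij})\mid\deg g_{ij}\le n_i-n_j\}$ with $n_1\ge n_2\ge n_3$. The elements of the normal subgroup $\Lambda$ in this group are upper unitriangular. So the isotropy groups of $\Lambda$ are nilpotent, and $\Lambda\in\cale$ by (E1) and (E3).

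For the second assertion we use standard computations with elementary matrices. For $H\subseteq\Lambda$ and $i\ne j$, let $A_{ij}(H)$ be the $\IQ$-span of $\{a\mid e_{ij}(a)\in H\}$. Commutators give $A_{ij}(H)A_{jk}(H)\subseteq A_{ik}(H)$ for distinct $i,j,k$. Call $H$ \emph{large} if every $A_{ij}(H)$ contains a non-zero ideal of $\IQ[z]$. The group $\Lambda$ is large. We prove four statements.

\smallskip
(1) \emph{Every large group has a finitely generated large subgroup.} Suppose that $f$ is non-constant and that $A_{12}$, $A_{23}$, and $A_{31}$ contain $fz^m$ for $0\le m<3\deg f$. Then $f^2\in A_{32}$ and $A_{12}f^3\subseteq A_{12}A_{23}A_{32}\subseteq A_{12}$. Hence $A_{12}\supseteq f\IQ[z]$. The same holds for $A_{23}$ and $A_{31}$, and taking products shows that the group is large. The hypothesis involves only finitely many group elements.

\smallskip
(2) \emph{Large groups are not amenable.} Non-trivial elements $e_{12}(a)$ and $e_{21}(b)$ of $\Lambda$ generate a free group of rank two. To see this, specialize $z$ so that $|a|,|b|\ge2$.

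\smallskip
(3) \emph{A non-trivial normal subgroup $M$ of a large group $H$ is large.} An element $1\ne g\in M$ is not diagonal. So we may assume that it moves the line spanned by the first basis vector $e_1\in\IQ(z)^3$. For a row $w$ with $we_1=0$, put $u(w)=1+e_1w$. After multiplying $w$ by a suitable non-zero scalar, $u(w)$ lies in $H$.

Choose $w\ne0$ with $wg^{-1}e_1=0$ and $u(w)\in H$. Then $h=gu(w)g^{-1}u(w)^{-1}\in M$ fixes $e_1$ and acts non-trivially on $\IQ(z)^3/\IQ(z)e_1$. So for a suitable $u(w')\in H$ the commutator
\[
hu(w')h^{-1}u(w')^{-1}=u(w'h^{-1}-w')\in M
\]
is non-trivial. Either this element or its commutator with some $e_{23}(c)\in H$ shows that $A_{13}(M)\ne0$. Repeated commutators with the elementary matrices in $H$ now put a non-zero ideal into every $A_{ij}(M)$.

\smallskip
(4) \emph{If a large group $H$ acts on a tree without inversions, some vertex stabilizer is large.} A commutator which commutes with both of its entries is elliptic. Otherwise both entries would act by translations on its axis, and the commutator would fix that axis.

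Choose a non-zero ideal $f\IQ[z]$ contained in all $A_{ij}(H)$. For $(i,j)=(1,2),(2,3),(3,1)$ and $0\le m<6\deg f$, some non-trivial power of $e_{ij}(f^2z^m)$ is such a commutator in $H$. Let $U_{ij}$ be generated by these finitely many powers. Any two of the three groups $U_{ij}$ generate a nilpotent group with finitely many elliptic generators, and such a group has a fixed point~\cite[I.6.5]{Serre}. Three pairwise intersecting subtrees have a common vertex. Its stabilizer is large by the criterion in (1).

\smallskip
By (1) to (4), the class of groups with no subgroup isomorphic to a large group contains the amenable groups and is closed under the operations defining $\caly$. So no large group lies in $\caly$, and (1) provides finitely generated ones.
\end{proof}

\subsection{The remaining problem}\label{subsec:open}

Property (UL) looks stronger than the statement about $K_1^w$. After adding free generators the two are equivalent.

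\begin{theorem}[$K_1^w$ detects property (UL)]\label{the:converse}
Let $G=G_0\ast\mathbf{F}$, where $\mathbf{F}$ is free of infinite rank, and suppose that $\cald(G;\IQ)$ is a skew field.

Then $K_1^w(\IZ G)\to K_1(\cald(G;\IQ))$ is injective if and only if $G$ has property (UL) with respect to $\IQ$.
\end{theorem}

\begin{proof}
Put $L=\IQ G_\Sigma$. By~\eqref{eq:K1} the map in question is $K_1(L)\to K_1(L/\fm)$, so (UL) is sufficient. Conversely, suppose that the map is injective and let $x\in\fm$. Write $x$ in terms of finitely many elements of $\IQ G$ and entries of inverses of matrices in $\Sigma$. Choose a basis element $s$ of $\mathbf{F}$ which occurs in none of these.

Let $M=L\otimes_{\IQ}L$ with the outer bimodule structure. Define a homomorphism from $\IQ G$ to the square zero extension $L\oplus M$ by sending $s$ to $s+1\otimes1$ and fixing $G_0$ and the other basis elements. It inverts $\Sigma$. So it yields a derivation $\partial\colon L\to M$ with $\partial s=1\otimes1$ and $\partial x=0$.

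The map $\mu\colon M\to L$, $a\otimes b\mapsto ba$, vanishes on $[L,M]$. Hence $[B]\mapsto\mu(\tr(B^{-1}\partial B))$ is a homomorphism from $K_1(L)$ to the additive group of $L$. It sends $[1+xs]$ to $(1+xs)^{-1}x$. The class $[1+xs]$ is trivial in $K_1(L/\fm)$ and hence in $K_1(L)$. Therefore $x=0$.
\end{proof}

\begin{remark}
Let $G$ be any locally indicable group. Step~4 in the proof of Theorem~\ref{the:two} verifies all hypotheses of Theorem~\ref{the:Hughes} for $S=FG_\Sigma$ and $I=\fm$, except condition (c). So property (UL) is equivalent to that condition. It is not automatic, since a universal localization of a polynomial ring can contain non-zero elements whose power series expansion is zero, see Sheiham~\cite{Sheiham}. We have verified (c) for $G\in\cale$. We do not know whether it holds for all locally indicable groups of cohomological dimension three.
\end{remark}

\begin{thebibliography}{99}

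\bibitem{Cohn} P.~M. Cohn, \emph{Free rings and their relations}, second edition, Academic Press, 1985.

\bibitem{DHS} W.~Dicks, D.~Herbera, and J.~S\'anchez, On a theorem of Ian Hughes about division rings of fractions, \emph{Comm. Algebra} 32 (2004), 1127--1149.

\bibitem{FL} S.~Friedl and W.~L\"uck, Universal $L^2$-torsion, polytopes and applications to $3$-manifolds, \emph{Proc. London Math. Soc.} 114 (2017), 1114--1151.

\bibitem{HLA} F.~Henneke and D.~L\'opez-\'Alvarez, Pseudo-Sylvester domains and skew Laurent polynomials over firs, arXiv:2006.08454.

\bibitem{Hughes} I.~Hughes, Division rings of fractions for group rings, \emph{Comm. Pure Appl. Math.} 23 (1970), 181--188.

\bibitem{JKS} A.~Jaikin-Zapirain, M.~Kudlinska, and P.~S\'anchez-Peralta, Thurston norm, polytopes and splitting complexity, arXiv:2606.31774.

\bibitem{JL} A.~Jaikin-Zapirain and M.~Linton, On the coherence of one-relator groups and their group algebras, arXiv:2303.05976.

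\bibitem{JLA} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, The strong Atiyah and L\"uck approximation conjectures for one-relator groups, \emph{Math. Ann.} 376 (2020), 1741--1793.

\bibitem{Kaplansky} I.~Kaplansky, Projective modules, \emph{Ann. of Math.} 68 (1958), 372--377.

\bibitem{Linnell} P.~A. Linnell, Division rings and group von Neumann algebras, \emph{Forum Math.} 5 (1993), 561--576.

\bibitem{LL} P.~Linnell and W.~L\"uck, Localization, Whitehead groups and the Atiyah conjecture, \emph{Ann. K-Theory} 3 (2018), 33--53. Numbering as in arXiv:1602.06906v1.

\bibitem{Sageev} M.~Sageev, Ends of group pairs and non-positively curved cube complexes, \emph{Proc. London Math. Soc.} 71 (1995), 585--617.

\bibitem{SP} P.~S\'anchez-Peralta, Universal localization, Atiyah conjectures and graphs of groups, \emph{Geom. Funct. Anal.} 35 (2025).

\bibitem{Schofield} A.~H. Schofield, \emph{Representations of rings over skew fields}, Cambridge University Press, 1985.

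\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sheiham} D.~Sheiham, Non-commutative characteristic polynomials and Cohn localization, \emph{J. London Math. Soc.} 64 (2001), 13--28.

\bibitem{Soule} C.~Soul\'e, Chevalley groups over polynomial rings, in \emph{Homological group theory}, Cambridge University Press, 1979, 359--367.

\bibitem{Strebel} R.~Strebel, A remark on subgroups of infinite index in Poincar\'e duality groups, \emph{Comment. Math. Helv.} 52 (1977), 317--324.

\bibitem{GoG} \emph{The strong Atiyah conjecture for graphs of groups with arbitrary edge groups}, preprint, arXiv:2612.50377.

\end{thebibliography}

\end{document}
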